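\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Views}{\mathbf{V}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Tile}{\mathit{Tile}}
\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\cc}[1]{\mathrm{#1}}

\begin{document}

\title[Plans for navigational queries]{The Complexity of Plans for Navigational Queries over Sources with Limited Access Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider information sources that are defined by regular path queries over a hidden finite graph, and that must be accessed by supplying a start node. If the sources determine the answer to another path query, how hard is it to compute that answer? Francis, Segoufin and Sirangelo gave a Datalog plan for the case where the answer depends monotonically on the sources. They left open whether polynomial time suffices in general, and whether linear Datalog suffices in the monotone case. We resolve both questions. Up to polynomial-time Turing reductions, the problems that arise in general are exactly the separation problems for disjoint NP pairs. This holds already for expressions built from composition and union, a small fragment of the forward logic of information flows. Hence polynomial-time plans do not always exist, unless $\cc P=\cc{UP}=\cc{NP}\cap\cc{coNP}$. In the monotone case we improve the upper bound from polynomial time to NC, and we show unconditionally that linear Datalog is not enough. All results also hold without access limitations.
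\end{abstract}

\maketitle

\section*{Introduction}

Many information sources keep their data hidden and only offer a form: the user fills in a value and receives the values connected to it in some way. Take a transport network, seen as a graph with edges labeled bus and train. One source might return, for a given station, all stations reached by one bus followed by any number of trains. Another might list the direct connections from a station without saying of which kind they are. Each source is a view of the network, defined by a path expression, and each has a limited access pattern, since the start node must be supplied. Now a user poses a path query of their own. If the sources carry enough information to fix its answer, we say that they \emph{determine} the query, and we would like a plan that computes the answer.

Planning over views with access limitations goes back to the 1990s \cite{rsu,dgl}. Aamer, Bogaerts, Surinx, Ternovska and Van den Bussche \cite{flif} showed that the executable first-order plans are captured by a navigational language, forward LIF (FLIF), whose operators are composition, union and difference. This raises the question of what plans are needed when sources and queries are themselves navigational.

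Determinacy for regular path queries was raised by Calvanese et al.\ \cite{lossless} and is undecidable \cite{gmo18,gmo19}. The best known results on plans are due to Francis, Segoufin and Sirangelo \cite{fss}. They showed that a determined query can be answered in NP and in coNP. If the answer depends monotonically on the sources, it can be computed in Datalog, hence in polynomial time. They left open whether polynomial time is enough without monotonicity, and whether linear Datalog is enough with it.

Our contributions are the following.
\begin{enumerate}
\item We characterize the complexity of determined path queries. Answering such a query always amounts to separating two disjoint NP sets. Conversely, for \emph{every} disjoint NP pair there is a determined path query whose answering problem is polynomial-time equivalent to separating that pair (Theorem~\ref{main}).

\item Consequently, all determined path queries have polynomial-time plans if and only if all disjoint NP pairs can be separated in polynomial time. Unless $\cc P=\cc{UP}=\cc{NP}\cap\cc{coNP}$, no polynomial-time extension of FLIF is a complete plan language. This is so even if sources and query are FLIF expressions with one variable and without difference.

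\item The monotone case is easier than was known. There is always a Datalog plan that needs only polylogarithmically many stages, so the query can be answered in NC (Theorem~\ref{nc}).

\item Nevertheless, monotone plans may need nonlinear recursion (Theorem~\ref{nonlinear}). In particular, adding iteration to difference-free FLIF is not enough, whatever the number of variables.
\end{enumerate}

Section~\ref{secpre} fixes terminology, and Section~\ref{secsources} defines determinacy and rewritings. Section~\ref{secpairs} translates disjoint NP pairs into path expressions. Section~\ref{secmono} treats the monotone case. The longer correctness proofs are collected in Section~\ref{secproofs}. Sections~\ref{secrel} and~\ref{secconcl} discuss related work and conclude.

\section{Preliminaries}\label{secpre}

A \emph{graph} over a finite alphabet $\Sigma$ is a finite set of edges $a(p,q)$, where $a\in\Sigma$ and the nodes $p,q$ come from a fixed infinite universe. Paths are directed and may repeat nodes. A path \emph{spells} the word formed by its labels.

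A \emph{path expression} $E$ is a regular expression over $\Sigma$ whose language $L(E)$ does not contain the empty word. It defines the relation $E(D)$ of all pairs $(p,q)$ such that some path from $p$ to $q$ in the graph $D$ spells a word of $L(E)$. We write $E(D,s)=\{t\mid (s,t)\in E(D)\}$. An expression is \emph{iteration-free} if it uses only concatenation and union. Reading each letter $a$ as the atom $a(x;x)$, the iteration-free expressions are FLIF expressions in the single variable $x$ that do not use difference.

We assume familiarity with Datalog. A \emph{stage} is one round of its bottom-up evaluation. A program is \emph{linear} if every rule body has at most one intensional atom. Difference-free FLIF with iteration translates into linear Datalog, using one predicate for each state of an automaton for the expression.

A \emph{disjoint NP pair} is a pair $(A,B)$ of disjoint languages in NP. A \emph{separator} is a set that includes $A$ and is disjoint from $B$. If every such pair has a separator in P, then $\cc P=\cc{NP}\cap\cc{coNP}$ and $\cc P=\cc{UP}$ \cite{grollmann}. All complexity bounds are for fixed expressions.

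\section{Path expressions as sources}\label{secsources}

Let $\Views$ be a finite set of named path expressions, called \emph{views}. For a graph $D$, the graph $\Views(D)$ has an edge $V(p,q)$ for every $V\in\Views$ and $(p,q)\in V(D)$. We regard each view as a source with input arity one. Starting from a node $s$, a plan can then retrieve exactly the \emph{accessible part} $\acc(D,s)$. It consists of the edges of $\Views(D)$ that start in $s$ or in a node reachable from $s$ in $\Views(D)$.

We treat two settings at once. The \emph{observation} $\obs(D,s)$ is $\acc(D,s)$ under \emph{limited access}, and is $\Views(D)$ under \emph{free access}. Free access is the setting of \cite{fss}.

\begin{defi}
Let $Q$ be a path expression.
\begin{itemize}
\item $\Views$ \emph{determines} $Q$ if $\obs(D,s)=\obs(D',s)$ implies $Q(D,s)=Q(D',s)$, for all $D$, $D'$ and $s$.
\item $\Views$ \emph{monotonically determines} $Q$ if $\obs(D,s)\subseteq\obs(D',s)$ implies $Q(D,s)\subseteq Q(D',s)$, for all $D$, $D'$ and $s$.
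\item Let $\Yes$ be the set of triples $(\obs(D,s),s,t)$ with $t\in Q(D,s)$, and $\No$ the set of those with $t\notin Q(D,s)$. A \emph{rewriting} of $Q$ is a set of triples that includes $\Yes$ and is disjoint from $\No$.
\end{itemize}
\end{defi}

So a rewriting is what a plan computes, and one exists if and only if $\Views$ determines $Q$. Both kinds of determinacy under limited access imply their counterparts under free access. Every result below holds in both settings.

\begin{exa}\label{exlegs}
A trip has two legs. The first is labeled $a$ if it is run by the public operator and $a'$ otherwise, and likewise $b$ or $b'$ for the second. Take the views
\[
F=a\cup a',\qquad G=b\cup b',\qquad X=b',\qquad E=ab'\cup a'b,
\]
and let $Q=ab\cup E$ ask for trips with at least one public leg. If $t\notin E(D,s)$, then every trip from $s$ to $t$ is entirely public or entirely private, and $X$ tells us which. Hence $Q$ has the FLIF plan
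\[
E(x;x)\;\cup\; F(x;x)\,;\,(G(x;x)-X(x;x)).
\]
Difference is needed. The graph $\{a(s,p),b(p,t)\}$ satisfies $Q$, while $\{a'(s,p),b'(p,t)\}$ has a larger observation and does not. \qed
\end{exa}

For free access, the following upper bound is from \cite{fss}.

\begin{prop}\label{upper}
If $\Views$ determines $Q$, then $(\Yes,\No)$ is a disjoint NP pair.
\end{prop}
\begin{proof}
It suffices to show that every observation $I=\obs(D,s)$ is also the observation of a graph of size polynomial in that of $I$. We can then guess that graph, check its observation, and evaluate $Q$ on it.

Fix a morphism $\mu$ from $\Sigma^*$ to a finite monoid such that membership of $w$ in each $L(V)$ depends only on $\mu(w)$, the \emph{value} of $w$. Call two nonempty words \emph{similar} if they have the same value, and the same sets of values of nonempty proper prefixes, of nonempty proper suffixes, and of nonempty factors touching neither end. Fix a representative of each of the finitely many similarity classes.

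Let $Z$ consist of $s$ and the nodes of $I$. Build $D_0$ as follows. Whenever $D$ has a path from $p\in Z$ to $q\in Z$ without inner nodes in $Z$, add a path from $p$ to $q$ with fresh inner nodes that spells the representative of its word. Do this once for each $p$, $q$ and class, so that $D_0$ has $O(|Z|^2)$ edges.

Every path of $D$ between nodes of $Z$ has a counterpart in $D_0$ with the same endpoints and value. Conversely, every path of $D_0$ has a counterpart in $D$ with the same value, in which endpoints in $Z$ are kept and fresh endpoints become nodes outside $Z$. So the view edges within $Z$ are the same for both graphs, and no view edge with a fresh endpoint is observed. Hence $\obs(D_0,s)=I$.
\end{proof}

\section{From disjoint NP pairs to path expressions}\label{secpairs}

Our main result is a converse to Proposition~\ref{upper}.

\begin{thm}\label{main}
For every disjoint NP pair $(A,B)$ there are iteration-free views $\Views$ and an iteration-free query $Q$ such that:
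\begin{enumerate}
\item $\Views$ determines $Q$;
\item from a string $z$ one can compute in polynomial time a triple that belongs to $\Yes$ if $z\in A$, and to $\No$ if $z\in B$;
\item for every separator $S$ of $(A,B)$, some rewriting of $Q$ is computable in polynomial time with oracle $S$.
\end{enumerate}
\end{thm}

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every path expression determined by a set of views has a polynomial-time rewriting.
\item[(b)] The same holds for iteration-free expressions and views.
\item[(c)] Every disjoint NP pair has a separator in P.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (a) implies (b). Items (1) and (2) of Theorem~\ref{main} show that (b) implies (c). Proposition~\ref{upper} shows that (c) implies (a).
\end{proof}

As in Example~\ref{exlegs}, the letters will come in two sides, and the query will ask which side is present. The views reveal a grid carrying an input $z$. One side hides a certificate for $z\in A$ on this grid, and the other side hides a certificate for $z\in B$. The difficulty is that determinacy concerns \emph{all} graphs. Without iteration, an expression sees only paths of bounded length, and it can neither ask for a complete grid nor detect a cycle.

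\subsection{Tilings}

Let $\Delta=\{\lend,0,1,\#,\rend\}$. A \emph{row for} $z\in\{0,1\}^*$ is a word $\lend z\,\#^m\rend$ with $m\ge0$. A \emph{tiling system} consists of a finite set $T$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq T\times T$, sets $\mathit{Init}_a\subseteq T$ for $a\in\Delta$, and a set $\mathit{Fin}\subseteq T$. A \emph{tiling} of a row $a_1\dots a_n$ is a map $\tau:\{1,\dots,n\}^2\to T$ such that, wherever defined,
\begin{gather*}
(\tau(i,j),\tau(i+1,j))\in\mathit{Hor},\qquad (\tau(i,j),\tau(i,j+1))\in\mathit{Ver},\\
\tau(i,1)\in\mathit{Init}_{a_i},\qquad \tau(i,n)\in\mathit{Fin}.
\end{gather*}

\begin{lem}\label{tiling}
For every $A\in\cc{NP}$ there are a tiling system $T_A$ and a polynomial $g$ with the following properties. If some row for $z$ has a tiling, then $z\in A$. If $z\in A$ and $m\ge g(|z|)$, then $\lend z\,\#^m\rend$ has a tiling.
\end{lem}

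This is the standard simulation of Turing machines by tiles \cite{boas}. One takes a one-tape machine for $A$ that starts on $\lend$, treats $\#$ as blank, rejects on reaching $\rend$, and idles after accepting. The end markers are never overwritten and let no head pass, and $\mathit{Fin}$ excludes heads in nonaccepting states. We fix such systems $T_A$ and $T_B$, with disjoint sets of tiles and a common polynomial $g$.

\subsection{Rules that enforce a grid}

The \emph{public} alphabet is $\Pi=\Delta\cup\{\lt o,\lt h,\lt v,\lt e,\lt f\}$. An $\lt o$-edge stands for a cell of the grid, and $\lt h$- and $\lt v$-edges lead to the next cell horizontally and vertically. A graph $P$ \emph{satisfies} a rule $\alpha\subseteq\beta$ if $\alpha(P)\subseteq\beta(P)$. We use five rules:
\begin{align}
\lt e&\subseteq \rend\,\lt{o\,v}\;\cup\;(0\cup1\cup\#)\,\lt{o\,e\,o\,v}\tag{R1}\\
\lt{h\,o\,e\,o\,v}&\subseteq\lt e\tag{R2}\\
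0\cup1\cup\#\cup\rend&\subseteq\lt h\tag{R3}\\
\lt{h\,o\,v}&\subseteq\lt{v\,o\,h}\tag{R4}\\
\lt{h\,o\,f}&\subseteq\lt f\tag{R5}
\end{align}
The \emph{start word} is $\sigma=\lend\,\lt{o\,e\,o\,f}$. For a tiling system $T$, the following words over $\Pi\cup T$ are \emph{forbidden}:
\begin{itemize}
\item $\lend\,\lt{o\,e\,o\,v}$, and $\#\,\lt o\,0$, and $\#\,\lt o\,1$;
\item $\theta\,\lt h\,\theta'$ for $(\theta,\theta')\notin\mathit{Hor}$, and $\theta\,\lt v\,\theta'$ for $(\theta,\theta')\notin\mathit{Ver}$;
\item $a\,\theta$ for $a\in\Delta$ and $\theta\notin\mathit{Init}_a$, and $\theta\,\lt f$ for $\theta\notin\mathit{Fin}$.
\end{itemize}
All words in the rules, the start word and the forbidden words have length at most five.

Rule (R1) unfolds an $\lt e$-edge into the bottom row and the last column of a grid. Rule (R2) and the first forbidden word make this unfolding stop in a finite graph. Rule (R4) fills in the grid, and (R5) marks its top row. The next lemma is proven in Section~\ref{proofgrid}.

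\begin{lem}\label{grid}
Let $P$ be a graph over $\Pi\cup T$ that satisfies (R1)--(R5), has a path spelling $\sigma$, and has no path spelling a forbidden word. Assume that for every edge $\lt o(p,q)$ there is an edge $\theta(p,q)$ with $\theta\in T$. Then some row has a tiling. Such a row is found by a polynomial-time procedure that reads only the $\Pi$-edges of $P$ and does not depend on $T$.
\end{lem}

The intended models are as follows. For a row $w=a_1\dots a_n$, the graph $G_w$ has nodes $(i,j)^-$ and $(i,j)^+$ for $1\le i,j\le n$, two further nodes $p_*$ and $q_*$, and all of the following edges whose endpoints exist:
\begin{itemize}
\item $\lt o$ from $(i,j)^-$ to $(i,j)^+$;
\item $\lt h$ from $(i,j)^+$ to $(i+1,j)^-$, and $\lt v$ from $(i,j)^+$ to $(i,j+1)^-$;
\item $\lend$ from $p_*$ to $(1,1)^-$, and $a_i$ from $(i-1,1)^+$ to $(i,1)^-$ for $i\ge2$;
\item $\lt f$ from $(i,n)^+$ to $q_*$;
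\item $\lt e$ from $(i,1)^+$ to $(n,n+1-i)^-$ for $i<n$.
\end{itemize}
One checks directly that $G_w$ satisfies (R1)--(R5) and has a path spelling $\sigma$. If $\tau$ is a tiling of $w$ and we add an edge labeled $\tau(i,j)$ from $(i,j)^-$ to $(i,j)^+$ for each cell, then no path spells a forbidden word.

\subsection{The views and the query}

We add two letters $\lt{in}$ and $\lt{out}$, and for each $a\in\Pi$ the two \emph{hub rules}
\[
\lt{in}\,a\subseteq\lt{in},\qquad a\,\lt{out}\subseteq\lt{out}.
\]
The alphabet $\Sigma$ has a \emph{left} copy $a^L$ and a \emph{right} copy $a^R$ of every $a\in\Pi\cup\{\lt{in},\lt{out}\}$. It also has the tiles of $T_A$ as left letters and the tiles of $T_B$ as right letters. We write $E^L$ and $E^R$ for the two copies of an expression $E$.

An \emph{error word} is a word over $\Sigma$ of length at most $12$ that
\begin{itemize}
\item has both a left and a right letter; or
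\item has as a factor the left copy of a word forbidden for $T_A$, or the right copy of a word forbidden for $T_B$.
\end{itemize}
The views are:
\begin{itemize}
\item $a^L\cup a^R$, named $a$, for each $a\in\Pi\cup\{\lt{in},\lt{out}\}$;
\item $\alpha^L\cup\beta^L\cup\beta^R$ for each rule $\alpha\subseteq\beta$, including the hub rules;
\item $\Tile_A$, the union of $\lt o^R$ and the tiles of $T_A$;
\item $\Tile_B$, the union of $\lt o^L$ and the tiles of $T_B$;
\item $\Err$, the union of all error words.
\end{itemize}
The query is
\[
Q=\Err\;\cup\;(\lt{in}\;\sigma\;\lt{out})^L .
\]

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Given $z$, let $w=\lend z\,\#^{g(|z|)}\rend$. Extend $G_w$ to a graph $G$ with two new nodes $s,t$ and edges $\lt{in}(s,p)$ and $\lt{out}(p,t)$ for every node $p$ of $G_w$. Then $G$ satisfies all rules.

Define a graph $I$ over the view names. The view $a$ is interpreted by $a(G)$, and the view of a rule $\alpha\subseteq\beta$ by $\beta(G)$. Both tile views are interpreted by $\lt o(G)$, and $\Err$ is empty. The graph $I$ is computable from $z$ in polynomial time, and all of it is accessible from $s$.

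If $z\in A$, let $D$ be the left copy of $G$ together with the edges of a $T_A$-tiling of $w$. Then $\Views(D)=I$ and $t\in Q(D,s)$. If $z\in B$, let $D$ be the right copy of $G$ together with the edges of a $T_B$-tiling. Again $\Views(D)=I$, but now $Q(D)$ is empty. So $(I,s,t)$ is the desired triple.
\end{proof}

Items (1) and (3) are proven together in Section~\ref{prooforacle}.

\section{Monotone determinacy}\label{secmono}

\subsection{From monotone determinacy to parallel plans}

In a Datalog rewriting, the nodes $s$ and $t$ are available as constants.

\begin{thm}\label{nc}
Let $\Views$ monotonically determine $Q$. Then there are a Datalog rewriting of $Q$ and a constant $h$ such that, on every triple in $\Yes$ with $n$ nodes, the program derives its goal within $O(\log^h n)$ stages. Consequently, $Q$ has a rewriting in NC.
\end{thm}

We use the connection with constraint satisfaction found by Calvanese et al.\ \cite{csp}. Fix a deterministic automaton for $Q$, with state set $U$, initial state $u_0$ and transition function $\delta$. A \emph{color} is a subset of $U$. A pair of colors $(c,c')$ is \emph{allowed for} a view $V$ if $\delta(c,w)\subseteq c'$ for some $w\in L(V)$.

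Consider a triple $(I,s,t)$, whose nodes are $s$, $t$ and the nodes of $I$. A set of colored nodes has a \emph{clash} if it contains
\begin{itemize}
\item $(s,c)$ with $u_0\notin c$, or $(t,c)$ with an accepting state in $c$; or
\item $(p,c)$ and $(q,c')$ such that $I$ has an edge $V(p,q)$ and $(c,c')$ is not allowed for $V$.
\end{itemize}
A \emph{coloring} gives each node one color, without a clash.

\begin{lem}[\cite{csp}]\label{coloring}
The triple $(I,s,t)$ has a coloring if and only if there is a graph $D$ with $I\subseteq\Views(D)$ and $t\notin Q(D,s)$.
\end{lem}
\begin{proof}
Given $D$, color each node $p$ by the states reached from $u_0$ along the paths from $s$ to $p$, the empty path included. Conversely, given a coloring, replace each edge of $I$ by a path with fresh inner nodes that spells a word witnessing that its pair of colors is allowed. Every path from $s$ to a node $p$ of the triple is a concatenation of such paths, so it leads to a state in the color of $p$.
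\end{proof}

In the \emph{$k$-pebble game} \cite{kv}, a position is a set of at most $k$ colored nodes, initially empty. In each round, Spoiler discards any colored nodes he wishes, leaving fewer than $k$, and names a node. Duplicator colors it. Spoiler wins when the position has a clash.

Our main tool bounds the number of rounds on instances that come from words. Fix a finite monoid $M$, a finite set $C$ of colors, and a relation $R_m\subseteq C\times C$ for each $m\in M$. A \emph{chain} is a word $m_1\dots m_N$ over $M$ together with lists $\Lambda(1),\dots,\Lambda(N)\subseteq C$. Its nodes are $1,\dots,N$. A clash in a chain is a colored node $(i,c)$ with $c\notin\Lambda(i)$, or a pair $(i,c),(j,c')$ with
\[
i<j\quad\text{and}\quad (c,c')\notin R_{m_{i+1}\cdots m_j}.
\]
Colorings and the game are defined as before. The following is proven in Section~\ref{proofchain}.

\begin{lem}[Chain Lemma]\label{chain}
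There are constants $k$ and $h$, depending only on $M$ and $C$, such that on every chain of length $N\geq2$ without a coloring, Spoiler wins the $k$-pebble game within $O(\log^h N)$ rounds.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{nc}]
Let $\mu:\Sigma^*\to M$ be a morphism to a finite monoid such that membership in each $L(V)$ depends only on the value under $\mu$. Let $R_m$ consist of the pairs of colors allowed for every view $V$ with $m\in\mu(L(V))$. Take $k$ and $h$ from the Chain Lemma.

We use the canonical Datalog program for the $k$-pebble game \cite{fv,kv}. It has a predicate $W_{\bar c}(\bar x)$ for every sequence $\bar c$ of at most $k$ colors. There is a rule for each way in which the colored nodes $(\bar x,\bar c)$ can clash. For each subsequence $(\bar x',\bar c')$ of length less than $k$, there is also the rule
\[
W_{\bar c}(\bar x)\leftarrow\bigwedge_{d\subseteq U}W_{\bar c'd}(\bar x',y).
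\]
Variables range over all nodes, and the goal is the nullary predicate. The goal is derived by stage $\rho+1$ if and only if Spoiler wins within $\rho$ rounds.

Let $I=\obs(D,s)$. If $t\notin Q(D,s)$, then $(I,s,t)$ has a coloring by Lemma~\ref{coloring}. Duplicator can follow it forever, so the goal is never derived.

Now let $t\in Q(D,s)$, and take a shortest path from $s$ to $t$ that spells a word $w\in L(Q)$. It visits each node at most $|U|$ times. Let $P$ be the simple path with nodes $0,\dots,|w|$ that spells $w$, and let $I_0=\obs(P,0)$. The natural map from $P$ to $D$ is a homomorphism from $(I_0,0,|w|)$ to $(I,s,t)$. So the former triple has $N\le|U|\,n$ nodes, say $p_1<\dots<p_N$.

This triple has no coloring. Otherwise, Lemma~\ref{coloring} yields $D'$ with $I_0\subseteq\Views(D')$ and $|w|\notin Q(D',0)$. Then $I_0\subseteq\obs(D',0)$, because under limited access all of $I_0$ is accessible within $I_0$. This contradicts monotone determinacy.

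In either setting, $I_0$ has an edge $V(p_i,p_j)$ exactly if $i<j$ and the factor of $w$ between $p_i$ and $p_j$ belongs to $L(V)$. So $(I_0,0,|w|)$ is a chain. Indeed, take $m_1=1$, let $m_i$ be the value of the factor between $p_{i-1}$ and $p_i$, and use $\Lambda(1)$ and $\Lambda(N)$ for the conditions on the two ends. By the Chain Lemma, Spoiler wins on it within $O(\log^h n)$ rounds. Homomorphisms preserve clashes, so he wins on $(I,s,t)$ just as fast by naming the images of his nodes.

Finally, each stage is computed by a uniform circuit of constant depth and polynomial size. Stopping the program after $O(\log^h n)$ stages gives a rewriting in NC.
\end{proof}

\subsection{Necessity of nonlinear recursion}

\begin{thm}\label{nonlinear}
There are views $\Views$ and a query $Q$ such that $\Views$ monotonically determines $Q$, but $Q$ has no rewriting in linear Datalog, even with inequalities.
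\end{thm}

We give the expressions here and the proof in Section~\ref{proofnonlinear}. The left letters are $\lt{first},\lt{last},\lt c,\lt b,\lt d$. The right letters are $\lt{on},\lt{off},\lt{idle},\lt b',\lt d',\lt{jump}$. Let $E$ be the union of all two-letter words with one letter from each side, together with
\[
\lt d'\,\lt{off}\,(\lt b'\,\lt{off})^*\,\lt d'\qquad\text{and}\qquad\lt{on}\;\lt{jump}\;\lt{idle}.
\]
The views are
\begin{align*}
\mathit{First}&=\lt{first}\cup\lt{on}, & \mathit{Next}&=\lt b\cup\lt b',\\
\mathit{Last}&=\lt{last}\cup\lt{idle}, & \mathit{Sep}&=\lt d\cup\lt d',\\
\mathit{Cell}&=\lt c\cup\lt{on}\cup\lt{off}\cup\lt{idle}, & \mathit{Jump}&=(\lt{b\,c})^*\,\lt d\,(\lt{c\,b})^*\cup\lt{jump},\\
\Err&=\Sigma^*E\,\Sigma^*.
\end{align*}
The query is
\[
Q=\Err\;\cup\;\lt{first}\;\lt d\,\bigl(\lt c\,(\lt{b\,c})^*\,\lt d\bigr)^*\,\lt{last}.
\]
Call the words of the second term \emph{main words}. In a path spelling a main word, the edges labeled $\lt{first}$, $\lt c$ or $\lt{last}$ are its \emph{cells}. The $\lt d$-edges divide the cells into \emph{blocks}. Within such a path, $\mathit{Jump}$ links the end of every cell to the start of every cell in the next block.

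\section{Correctness proofs}\label{secproofs}

\subsection{From rules to tilings}\label{proofgrid}

We prove Lemma~\ref{grid}.

\paragraph{Unfolding}
Take a path spelling $\sigma$, and let $\lt e(p_0,q_0)$ be its $\lt e$-edge. Given $\lt e(p_i,q_i)$, apply (R1). If there is a path $\rend\,\lt{o\,v}$ from $p_i$ to $q_i$, we stop. Otherwise we obtain nodes $p_{i+1}$ and $q_{i+1}$ with
\begin{itemize}
\item a path $a\,\lt o$ from $p_i$ to $p_{i+1}$, for some $a\in\{0,1,\#\}$;
\item an edge $\lt e(p_{i+1},q_{i+1})$; and
\item a path $\lt{o\,v}$ from $q_{i+1}$ to $q_i$.
\end{itemize}

We claim that the nodes $p_i$ are distinct. Suppose $p_i=p_j$ with $i<j$, so that $\lt e(p_i,q_j)$ is an edge. If $i>0$, then (R3) and (R2) give $\lt e(p_{i-1},q_{j-1})$. After $i$ such steps we have $\lt e(p_0,q_{j-i})$. But a path $\lend\,\lt o$ ends in $p_0$, and a path $\lt{o\,v}$ starts in $q_{j-i}$. Together they spell the forbidden word $\lend\,\lt{o\,e\,o\,v}$, which proves the claim.

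So the procedure stops after fewer steps than $P$ has nodes. It yields a path spelling
\[
a_1\,\lt o\,a_2\,\lt o\cdots a_n\,\lt o\,(\lt{v\,o})^{n-1}\,\lt f,
\]
where $a_1=\lend$, $a_n=\rend$, and the other $a_i$ belong to $\{0,1,\#\}$. Since $\#\,\lt o\,0$ and $\#\,\lt o\,1$ are forbidden, $w=a_1\dots a_n$ is a row. It is the output of the procedure.

\paragraph{Filling in}
Name the $\lt o$-edges of this path, in order,
\[
O(1,1),\ \dots,\ O(n,1),\ O(n,2),\ \dots,\ O(n,n).
\]
An edge \emph{links} one $\lt o$-edge to another if it goes from the end of the first to the start of the second. By (R3), an $\lt h$-edge links $O(i,1)$ to $O(i+1,1)$. A $\lt v$-edge links $O(n,j)$ to $O(n,j+1)$.

We define $O(i,j+1)$ for $j=1,\dots,n-1$ and, for each $j$, for $i=n-1,\dots,1$. At that point an $\lt h$-edge links $O(i,j)$ to $O(i+1,j)$, and a $\lt v$-edge links the latter to $O(i+1,j+1)$. By (R4), there is a path $\lt{v\,o\,h}$ from the end of $O(i,j)$ to the start of $O(i+1,j+1)$. Let $O(i,j+1)$ be its middle edge. This provides the next two links.

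An $\lt f$-edge leaves the end of $O(n,n)$. By (R5), the same holds for every $O(i,n)$. Now let $\tau(i,j)$ be the label of a tile edge parallel to $O(i,j)$. Any violation of the four tiling conditions would give a path spelling a forbidden word. So $\tau$ is a tiling of $w$. \qed

\subsection{From separators to rewritings}\label{prooforacle}

We prove items (1) and (3) of Theorem~\ref{main}. Let $S$ be a separator of $(A,B)$. We give a polynomial-time algorithm with oracle $S$ that decides whether $t\in Q(D,s)$, given only $I=\acc(D,s)$, $s$ and $t$. This proves (3) in both settings, and taking $S=A$ proves (1).

If $I$ contains $\Err(s,t)$, we answer yes. From now on, assume that no path from $s$ to $t$ in $D$ spells an error word.

\paragraph{Routes}
Let $P$ consist of the edges of $I$ with labels in $\Pi\cup\{\lt{in},\lt{out}\}$. A \emph{route} is a path in $P$ from $s$ to $t$ that spells $\lt{in}\,u\,\lt{out}$, with $u\in\Pi^*$ and $|u|\le5$. There are polynomially many routes.

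Each edge of a route is present in $D$ as a left edge, a right edge, or both. A route has at least two edges, and no error word may arise. Hence its edges are all present on one side and none is present on the other. We call this the \emph{side} of the route.

Two routes with a common inner node have the same side. Indeed, a nonempty initial part of one, followed by a nonempty final part of the other, is a path from $s$ to $t$ of length at most $12$.

Now $t\in Q(D,s)$ if and only if some route spelling $\lt{in}\,\sigma\,\lt{out}$ is left. So it suffices to compute the side of each such route $\pi$. Let $\mathcal R$ be the least set of routes that contains $\pi$ and contains every route sharing an inner node with one of its members. Let $N$ be the set of inner nodes of routes in $\mathcal R$. Both sets are computable in polynomial time, and all routes in $\mathcal R$ have the side of $\pi$.

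\paragraph{First test}
Look for a rule $\alpha\subseteq\beta$ and a segment of a route in $\mathcal R$, from $p$ to $q$, such that the segment spells a word of $\alpha$ but $(p,q)\notin\beta(P)$. If there is one, then $\pi$ is left if and only if the view of this rule contains $(p,q)$.

Indeed, if $\pi$ is left, the segment itself puts $(p,q)$ in the view. Suppose that $\pi$ is right and the view contains $(p,q)$. The witnessing path in $D$ does not spell a word of $\beta^L$ or $\beta^R$, since $p$ is accessible and we would have $(p,q)\in\beta(P)$. So it spells a word of $\alpha^L$. The segment is not the whole route, because no word of $\alpha$ contains both $\lt{in}$ and $\lt{out}$. Substituting the witness for the segment thus gives a path from $s$ to $t$, of length at most $11$, with letters of both sides. This is excluded.

\paragraph{Second test}
Look for an $\lt o$-edge on a route in $\mathcal R$ that is missing from $\Tile_A$ or from $\Tile_B$. Since $\Tile_A$ includes $\lt o^R$, the first case shows that $\pi$ is left. Likewise, the second case shows that $\pi$ is right.

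\paragraph{Calling the oracle}
Assume that neither test finds anything. We first show that $P$ contains $\lt{in}(s,p)$ and $\lt{out}(p,t)$ for every $p\in N$. Consider a route in $\mathcal R$. Its first inner node has the required $\lt{in}$-edge. If an inner node $p$ has it, then that edge followed by the remainder of the route is again a route in $\mathcal R$. As the first test found no violation of a hub rule, the next inner node has the $\lt{in}$-edge too. The argument for $\lt{out}$ is symmetric.

It follows that every $\Pi$-path of length at most five in $P$, between two nodes of $N$, extends to a route in $\mathcal R$. In particular, all its nodes are in $N$. Let $P_N$ consist of the $\Pi$-edges of $P$ between nodes of $N$. Then $P_N$ satisfies (R1)--(R5), by the first test, and it has a path spelling $\sigma$.

Suppose $\pi$ is left, and add to $P_N$ the $T_A$-edges of $D$ between nodes of $N$. By the second test, every $\lt o$-edge of $P_N$ belongs to $\Tile_A$. It is not present in $D$ as $\lt o^R$, so it has a parallel tile edge. No path spells a word forbidden for $T_A$. Such a path would be present in $D$ on the left side, and extending it with $\lt{in}^L$ and $\lt{out}^L$ would give an error word from $s$ to $t$. So Lemmas~\ref{grid} and~\ref{tiling} apply: the procedure of Lemma~\ref{grid}, run on $P_N$, returns a row for some $z\in A$.

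If $\pi$ is right, the same argument shows that the same procedure returns a row for some $z\in B$. So we run the procedure and report that $\pi$ is left if and only if $z\in S$. \qed

\subsection{The Chain Lemma}\label{proofchain}

A \emph{factorization tree} for a word over $M$ is a tree of intervals. The root is the whole word, and the leaves are single positions. The children of every other node split it into consecutive intervals. Either there are two children, or all children have the same product, and this product is idempotent. Simon's theorem \cite{simon} states that every nonempty word over $M$ has a factorization tree whose height is bounded by a constant depending only on $M$. Fix such a tree for $m_1\dots m_N$.

Let $J=[a,b]$ be an interval. The \emph{$J$-type} of a colored node $(i,c)$ with $i\in J$ is the triple
\[
(m_a\cdots m_i,\;m_{i+1}\cdots m_b,\;c).
\]
There are at most $K=|M|^2|C|$ types. A \emph{summary} of $J$ is a set of at most $K$ colored nodes in $J$ that realizes all $J$-types realized by some coloring of $J$. The summary need not be part of that coloring. Put $\lambda=(K+1)^2(\lceil\log_2N\rceil+1)$.

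\begin{clm}
Let $J$ be a node of height $\ell$ in the tree. For any choice of lists, Spoiler can force within $\lambda^\ell$ rounds a position that contains a clash or a summary of $J$. He needs at most $1+\ell(K^2+3K)$ pebbles, besides any he wants to leave in place.
\end{clm}

If the chain has no coloring, the root has no summary, so the claim implies the lemma. We prove the claim by induction on $\ell$. For a leaf, Spoiler names its only position. Now let $J$ have children $J_1,\dots,J_r$. Spoiler stops as soon as a clash appears, so we describe the play as if none does.

\paragraph{Covering prefixes}
Let $P_b=J_1\cup\dots\cup J_b$. The \emph{$b$-type} of $(i,c)$ with $i\in P_b$ is $(m,c)$, where $m$ is the product of the letters of $P_b$ after position $i$. A set of colored nodes in $P_b$ \emph{covers} $P_b$ if it realizes all $b$-types realized by some coloring of $P_b$. The empty set covers $P_0$. We observe:
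\begin{quote}
$(*)$ If $Z$ covers $P_b$, and $Y$ is a summary of $J_{b+1}$, and $Z\cup Y$ has no clash, then $Z\cup Y$ covers $P_{b+1}$.
\end{quote}
To see this, take the colorings $\gamma$ of $P_b$ and $\gamma'$ of $J_{b+1}$ given by the definitions. Whether a colored node in $P_b$ clashes with one in $J_{b+1}$ depends only on the $b$-type of the first and the $J_{b+1}$-type of the second. These types are realized in $Z$ and $Y$, so $\gamma\cup\gamma'$ is a coloring of $P_{b+1}$. Moreover, the $(b+1)$-type of a colored node is determined by its $b$-type or its $J_{b+1}$-type, respectively. This proves $(*)$.

\paragraph{Refuting}
First assume that $J$ has no coloring, so that no set covers $P_r$. We show how Spoiler forces a clash. If $r=2$, he obtains summaries of both children, and by $(*)$ they contain a clash.

Otherwise, all children have the same idempotent product $e$. The \emph{far type} of $(i,c)$ with $i\in J_a$ is $(me,c)$, where $m$ is the product of the letters of $J_a$ after $i$. Since $e$ is idempotent, the $b$-type of $(i,c)$ equals its far type for every $b>a$.

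Spoiler plays in phases. At the start of a phase he holds a set $X$ that covers some $P_a$, so $a<r$. Initially $a=0$ and $X=\emptyset$. For $b>a$ and a summary $Y$ of $J_b$, call $(b,Y)$ \emph{good} if
\begin{itemize}
\item $X\cup Y$ covers $P_b$, and
\item every far type realized in $Y$ is realized in $X$.
\end{itemize}
We also call $(a,\emptyset)$ good. No pair $(r,Y)$ is good.Spoiler obtains a summary of $J_r$ and then bisects. He keeps a good pair and a later pair that is not good, obtains a summary of the child halfway between them, and replaces one of the two. After at most $\lceil\log_2N\rceil+1$ summaries, he holds a good pair $(b,Y)$ and a pair $(b+1,Y')$ that is not good.

By $(*)$, the set $X\cup Y\cup Y'$ covers $P_{b+1}$. The $(b+1)$-types of the elements of $X$ and $Y$ are their far types, and those of $Y$ already occur in $X$. Hence $X\cup Y'$ covers $P_{b+1}$. As $(b+1,Y')$ is not good, $Y'$ realizes a far type that $X$ does not. Spoiler starts the next phase with $X\cup Y'$ and $P_{b+1}$.

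There are at most $K$ far types, so a clash appears within $K+1$ phases. While obtaining a summary of a child, Spoiler keeps at most $K^2+2K$ pebbles on $X$ and the two pairs.

\paragraph{Summarizing}
Now let $J$ be arbitrary. Spoiler maintains a set $Z$, initially empty. Let $\Lambda_Z(i)$ consist of those $c\in\Lambda(i)$ for which the $J$-type of $(i,c)$ is realized in $Z$. If $J$ has a coloring for the lists $\Lambda_Z$, then $Z$ is a summary.

Otherwise, Spoiler plays the refuting strategy for the lists $\Lambda_Z$. It ends either in a clash for the original lists, or with a colored node whose $J$-type is not realized in $Z$. In the latter case he adds that node to $Z$ and repeats. So $|Z|\le K$, and he plays at most $K+1$ refutations. In total he obtains at most $\lambda$ summaries of children, with at most $K^2+3K$ additional pebbles. This proves the claim. \qed

\subsection{The lower bound for linear Datalog}\label{proofnonlinear}

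We prove Theorem~\ref{nonlinear}.

\paragraph{Monotone determinacy}
Let $\acc(D,s)\subseteq\acc(D',s)$ and $t\in Q(D,s)$. Suppose $t\notin Q(D',s)$. Then $t\notin\Err(D',s)$, and so $t\notin\Err(D,s)$. Hence $D$ has a path $\pi$ from $s$ to $t$ that spells a main word.

All nodes of $\pi$ are accessible, so the view edges that $\pi$ generates also hold in $D'$. The five views consisting of single letters give a path $\pi'$ in $D'$ through the same nodes. It does not mix sides. If it were left, it would spell the same main word, so it is right. Its first cell is then $\lt{on}$ and its last cell is $\lt{idle}$.

Each $\mathit{Jump}$ edge generated by $\pi$ is witnessed in $D'$ by the letter $\lt{jump}$. Indeed, a left witness could be inserted in $\pi'$ and would mix sides.

Suppose a block of $\pi'$ has an $\lt{on}$ cell. Then the next block has no $\lt{idle}$ cell, as this would give the factor $\lt{on}\;\lt{jump}\;\lt{idle}$ on a path from $s$ to $t$. Unless it is the final block, it is also not entirely $\lt{off}$, so it has an $\lt{on}$ cell. By induction the final block has no $\lt{idle}$ cell, a contradiction.

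\paragraph{A theorem on branching programs}
A \emph{monotone nondeterministic branching program} is a directed graph with a source and a sink, in which some arcs are labeled by Boolean variables. It accepts an input if there is a path from source to sink all of whose labels are true. Describe a directed graph $H$ on $\{1,\dots,m\}$ by variables $x_{ii'}$, for $i\ne i'$, where $x_{ii'}$ is true if $(i,i')$ is \emph{not} an edge. Grigni and Sipser \cite{grigni} proved that monotone NL is not closed under complement: no family of such programs of size polynomial in $m$ accepts exactly the graphs in which $m$ is unreachable from $1$.

\paragraph{Reduction}
For $m\ge2$, we define a graph $I_H$ over the view names. It has pairwise disjoint edges as follows: a $\mathit{First}$ edge starting in $s$, a $\mathit{Last}$ edge ending in $t$, and a $\mathit{Cell}$ edge $(j,i,\epsilon)$ for all $1\le j,i\le m$ and $\epsilon\in\{+,-\}$. The two edges $(1,1,-)$ and $(m,m,+)$ are omitted. We call $j$ the block and $i$ the position. These edges are linked, from end to start, by further edges:
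\begin{itemize}
\item $\mathit{Next}$ links every $(j,i,\epsilon)$ to every $(j,i+1,\epsilon')$.
\item $\mathit{Sep}$ links every $(j,m,\epsilon)$ to every $(j+1,1,\epsilon')$. It also links the $\mathit{First}$ edge to $(1,1,+)$, and $(m,m,-)$ to the $\mathit{Last}$ edge.
\item $\mathit{Jump}$ links the $\mathit{First}$ edge to all of block $1$, and all of block $m$ to the $\mathit{Last}$ edge.
\item $\mathit{Jump}$ links every $(j,i,\epsilon)$ to every $(j+1,i',\epsilon')$, with one exception: $(j,i,+)$ is linked to $(j+1,i',-)$ only if $i\ne i'$ and $x_{ii'}$ is true.
\end{itemize}
All of $I_H$ is accessible from $s$.

Suppose $m$ is unreachable from $1$ in $H$. In every block, choose the sign $+$ at the positions reachable from $1$ and the sign $-$ elsewhere. Any two chosen cells in consecutive blocks are linked by $\mathit{Jump}$. So $I_H$ contains an isomorphic copy of the observation of a simple path from $s$ to $t$ that spells a main word.

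Suppose instead that $m$ is reachable. Take $1=i_1,i_2,\dots,i_m=m$ such that consecutive entries are equal or joined by an edge of $H$. Obtain $D'$ from $I_H$ by relabeling:
\begin{itemize}
\item the $\mathit{First}$ edge and the cells $(j,i_j,+)$ become $\lt{on}$;
\item the $\mathit{Last}$ edge and the cells $(j,i_j,-)$ become $\lt{idle}$;
\item the other cells become $\lt{off}$;
\item $\mathit{Next}$, $\mathit{Sep}$ and $\mathit{Jump}$ become $\lt b'$, $\lt d'$ and $\lt{jump}$.
\end{itemize}
Then $I_H\subseteq\obs(D',s)$, and $D'$ has only right letters. No path crosses block $j$ through $\lt{off}$ cells alone, because of position $i_j$. No path spells $\lt{on}\;\lt{jump}\;\lt{idle}$ either: block $1$ has no $\lt{idle}$ cell, block $m$ has no $\lt{on}$ cell, and $(j,i_j,+)$ is not linked by $\lt{jump}$ to $(j+1,i_{j+1},-)$. Hence $Q(D')$ is empty.

Datalog with inequalities is preserved under injective homomorphisms. So any rewriting of $Q$ in that language accepts $(I_H,s,t)$ exactly if $m$ is unreachable from $1$.

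Suppose the rewriting is linear. Take its polynomially many ground intensional atoms over the nodes of $I_H$ as vertices, add a source, and let the goal be the sink. Each possible fact of $I_H$ is always present, always absent, or present exactly when some $x_{ii'}$ is true. Discard the ground rules that contain an always absent fact or a false equality or inequality. Replace every other ground rule by a path, labeled with its variables $x_{ii'}$, that ends in its head. The path starts in the intensional body atom, or in the source if there is none. The result is a monotone nondeterministic branching program of polynomial size for unreachability, contradicting \cite{grigni}. \qed

\section{Related Work}\label{secrel}

The systematic study of determinacy and rewriting is due to Nash, Segoufin and Vianu \cite{nsv}. For unions of conjunctive queries on finite instances, they showed that a complete rewriting language must express all of $\exists\mathrm{SO}\cap\forall\mathrm{SO}$. The idea of hiding a certificate for either answer behind the same views comes from there. Those queries may use arbitrary joins. Theorem~\ref{main} needs only unions of paths, and it realizes each disjoint NP pair exactly. Union cannot be dropped: under free access, a single path that is determined by single paths has a first-order rewriting \cite{afrati}.

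If determinacy is required over infinite instances as well, then first-order views and queries always admit relational algebra plans that respect the access patterns \cite{plans}. Such plans correspond to executable first-order formulas \cite{nl} and to FLIF \cite{flif}. Since iteration-free expressions are first-order, Theorem~\ref{main} shows how much of this is lost on finite instances.

Our construction builds on the undecidability proofs by G{\l}uch, Marcinkowski and Ostropolski-Nalewaja \cite{gmo18,gmo19}. From them we take the use of two copies of the alphabet, with unwanted words placed both in the query and in a view, and the building of grids by commutation. Exploiting finiteness through two paths of different lengths that meet in one node is an idea of Gogacz and Marcinkowski \cite{rainworm}. They used it for conjunctive queries, where they also showed that first-order rewritings need not exist. What we add is a pair of hidden computations on a common grid that is forced to be finite, and the oracle algorithm that works on every graph.

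For monotone determinacy, the reduction to constraint satisfaction is from \cite{csp}. Francis, Segoufin and Sirangelo \cite{fss} showed that a fixed number of pebbles suffices, by moving along the path while keeping a bounded set of representatives. Our summaries are a two-sided version of these representatives. The bound on the number of rounds is new; it comes from combining summaries with factorization trees and bisection. No such bound exists for Datalog views and queries, where monotone determinacy does not give any computable bound on the complexity of a rewriting \cite{bkor}.

\section{Conclusion}\label{secconcl}

We have determined the complexity of plans for path queries over sources defined by path queries. In general, answering a determined query is exactly as hard as separating disjoint NP pairs, even for unions of paths. Under monotone determinacy, the answer can be computed in NC by a Datalog program, and this program cannot always be made linear.

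The NC bound concerns the computation on the observation. Under limited access, retrieving the observation may take many rounds of accesses. We do not know whether the exponent in Theorem~\ref{nc} must grow with the views. Theorem~\ref{nonlinear} concerns monotone programs, so it also remains open whether plans that combine iteration with difference can always answer a monotonically determined query in nondeterministic logarithmic space.

\end{document}
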